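\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calE}{\mathcal E}
\newcommand{\fu}{\mathfrak u}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb R)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hc}{\mathrm H}
\newcommand{\tb}{\mathrm t_b}
\newcommand{\T}{\mathrm T}

\begin{document}

\title[Algebraic hull and Toledo invariant]{Algebraic hull and Toledo invariant of measurable cocycles of surface groups: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian Lie group, measurable cocycle, algebraic hull, Toledo invariant, tube type, treeing}

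\begin{abstract}
Let $\Gamma$ be a hyperbolic surface group acting ergodically on a probability space without atoms, and let $G$ be a group of Hermitian type with symmetric space $\calX$. For every algebraic subgroup $H\leq G$ we determine the Toledo invariants of the measurable cocycles with algebraic hull $H$. They fill an interval with endpoints $\pm r(H)$, for an explicit integer $r(H)$. The endpoints are attained unless a tube type condition fails or a second obstruction occurs, which is special to closed surfaces, two-ended actions and non-reductive groups.

In particular the hulls of maximal cocycles are exactly the tight subgroups of tube type. Moreover the hull is reductive with compact centralizer as soon as the Toledo invariant exceeds $\rk(\calX)-1$, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free lattice in a finite connected covering of $\mathrm{PU}(1,1)$. Let $\mathbf G$ be a semisimple algebraic $\bbR$-group such that $G=\mathbf G(\bbR)^\circ$ is of Hermitian type, with symmetric space $\calX$ and bounded K\"ahler class $\kappa^b_G$. Pulling back $\kappa^b_G$ along a representation $\Gamma\to G$ gives its Toledo invariant, whose maximality strongly constrains the image. Toledo \cite{Tol} proved that maximal representations into $\mathrm{PU}(n,1)$ preserve a complex geodesic. Burger, Iozzi and Wienhard \cite[Theorems 5 and 7]{BIW10} showed that the Zariski closure of a maximal representation is reductive, has compact centralizer and is of tube type, and they constructed Zariski dense examples in tube type.

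Savini \cite{Sav} defined the Toledo invariant $\tb(\sigma)\in[-\rk(\calX),\rk(\calX)]$ of a measurable cocycle $\sigma:\Gamma\times\Omega\to G$ over a standard Borel probability $\Gamma$-space $(\Omega,\mu)$. His main theorem says that, if $\tb(\sigma)=\rk(\calX)$, the algebraic hull of $\sigma$ is reductive with compact centralizer. If $\sigma$ also has a boundary map, the hull is of tube type and preserves a maximal tube type subdomain. Sarti and Savini \cite[Theorem 1]{SS} later provided the boundary map for Zariski dense cocycles into simple groups over ergodic spaces.

These results give necessary conditions on the hull, at one value of the invariant. The goal of this paper is to give necessary and sufficient conditions, at every value.

We need some terminology. An \emph{algebraic subgroup} of $G$ is a group $H=G\cap\mathbf H(\bbR)$, with $\mathbf H\leq\mathbf G$ defined over $\bbR$. It may be disconnected and non-reductive. Let $H=R\ltimes U$ be a Levi decomposition. We can write
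\[
\kappa^b_G|_{H^\circ}=\sum_i m_i\kappa_i ,
\]
where the $\kappa_i$ are the bounded K\"ahler classes of the Hermitian simple factors of $R^\circ$. We choose the complex structures on their symmetric spaces $\calY_i$ so that $m_i\geq0$, call a factor \emph{active} if $m_i>0$, and set
\[
\calY_H:=\prod_{m_i>0}\calY_i ,\qquad r(H):=\sum_i m_i\rk(\calY_i) .
\]
A point counts as a space of tube type. The diagonal of a maximal polydisc of $\calY_H$ gives a homomorphism $j:\SL\to R$. The \emph{degree} of a homomorphism from $\SL$ to a Hermitian group is the factor by which it multiplies the K\"ahler class. Thus $j:\SL\to G$ has degree $r(H)$.

Let $\fu=\fu^1\supset\fu^2\supset\cdots$ be the lower central series of the Lie algebra of $U$. A non-zero $H$-invariant linear form $\lambda$ on $\fu^2/\fu^3$ defines an alternating form $\lambda([\cdot,\cdot])$ on $\fu/\fu^2$. The quotient by its kernel is a symplectic space $V_\lambda$ of dimension $2m>0$, with a representation $\pi_\lambda:H\to\Sp(V_\lambda)$. We say that $H$ has a \emph{definite Heisenberg quotient} if, for some $\lambda$, the degree of $\pi_\lambda\circ j$ is $\pm m$. A reductive group has none. Finally, $\Omega$ is \emph{two-ended} if the Schreier graph of almost every orbit has exactly two ends.

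\begin{ithm}\label{thm:main}
Suppose that $\Omega$ is ergodic and has no atoms, and let $H$ be an algebraic subgroup of $G$. Then $r=r(H)$ is an integer between $0$ and $\rk(\calX)$, and the set
\[
\{\tb(\sigma)\ |\ \sigma:\Gamma\times\Omega\to G\text{ has algebraic hull }H\}
\]
is either $[-r,r]$ or $(-r,r)$. It is the open interval if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\calY_H$ is not of tube type;
\item[(b)] $\Gamma$ is uniform, $\Omega$ is two-ended and $H$ has a definite Heisenberg quotient.
\end{enumerate}
Moreover every $t$ with $|t|<r$, and also $t=0$, is the invariant of an $H$-valued cocycle for which the action of $\Gamma$ on $\Omega\times H$ is ergodic.
\end{ithm}

Case (b) does occur. The Jacobi group $\SL\ltimes\mathrm{Heis}_3\leq\Sp(4,\bbR)$ has $r=1$ and a definite Heisenberg quotient. For uniform $\Gamma$ it is the hull of a cocycle with $\tb=1$ over every free ergodic action, and over no non-atomic ergodic action factoring through a surjection $\Gamma\to\mathbb Z$.

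We will see that $H$ is tight in the sense of \cite{BIW09} exactly when $r(H)=\rk(\calX)$. The top value in Theorem \ref{thm:main} then gives the converse of the theorem of Savini.

\begin{icor}\label{cor:max}
Over any ergodic $\Omega$ without atoms, an algebraic subgroup of $G$ is the hull of a maximal cocycle if and only if it is tight and its symmetric space is of tube type.
\end{icor}

We also obtain the exact range in which the conclusions of that theorem hold.

\begin{icor}\label{cor:gap}
Let $\Omega$ be any standard Borel probability $\Gamma$-space and let $|\tb(\sigma)|>\rk(\calX)-1$. Let $H$ be an algebraic subgroup containing the image of a cocycle cohomologous to $\sigma$, for instance its hull. Then $H$ is tight and reductive, $Z_G(H^\circ)$ is compact, and the symmetric space of $H$ is Hermitian. It is of tube type if $\calX$ is.

This is optimal over every ergodic $\Omega$ without atoms. Some cocycle with $\tb=\rk(\calX)-1$ has a non-reductive hull with non-compact centralizer. If $\calX$ is not of tube type, every $t$ with $|t|<\rk(\calX)$ is the invariant of a Zariski dense cocycle.
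\end{icor}

The absence of atoms is needed in Theorem \ref{thm:main}. An ergodic space with atoms is finite, and then a uniform lattice has only finitely many Toledo invariants. We make no existence claim in that case.

The necessity of the tube type condition is a short deduction from \cite{Sav,SS}. What is new is the existence of all the cocycles, the obstruction (b) and the threshold. Several tools come from earlier work. We solve the surface relation along a one-ended forest of the dual graph, as Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT} do to prove that surface groups are strongly treeable. We use a theorem of Tucker-Drob on ergodic subgraphs, and the classical bending construction. Meyer's signature formula was applied to Zariski density of representations by Kim and Pansu \cite{KP}. The cup product obstruction to lifting a representation to the Jacobi group appears in \cite[Section 9.6]{BBHIW}.

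\subsection*{Plan of the paper}
Section \ref{sec:prel} collects the preliminaries. Section \ref{sec:extremal} bounds the Toledo invariant and studies the case of equality. Section \ref{sec:tree} constructs the cocycles when $\Gamma$ is non-uniform or $\Omega$ is not two-ended. Section \ref{sec:two} treats the remaining case, including the obstruction (b). The statements above are proved in Section \ref{sec:proofs}.

\section{Preliminary definitions and results}\label{sec:prel}

Unless otherwise stated, $\Omega$ is ergodic without atoms, and null sets are ignored. We write $\Gamma=\pi_1(\Sigma)$, where $\Sigma$ is a compact oriented surface which is closed exactly when $\Gamma$ is uniform.

\subsection{Measurable cocycles}
A cocycle with values in a group $H$ satisfies $\sigma(\gamma\gamma',s)=\sigma(\gamma,\gamma's)\sigma(\gamma',s)$. Its twist by a measurable map $f:\Omega\to H$ is $\sigma^f(\gamma,s)=f(\gamma s)^{-1}\sigma(\gamma,s)f(s)$. The group $\Gamma$ acts on $\Omega\times H$ by $\gamma(s,h)=(\gamma s,\sigma(\gamma,s)h)$.

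Fix a free basis of $\Gamma$ if $\partial\Sigma\neq\emptyset$, and standard generators $a_1,b_1,\dots,a_g,b_g$ otherwise. An \emph{edge} is a pair $e=(x,s)$, with $x$ a generator and $s\in\Omega$; it joins $s$ to $xs$. The set $\calE$ of edges has measure equal to the number of generators. A cocycle is a measurable labelling $e\mapsto\sigma(e)$ of $\calE$. If $\Sigma$ is closed, the labels must satisfy the surface relation around each \emph{face}, and the faces form a copy of $\Omega$. The \emph{dual graph} has the faces as vertices and one edge crossing each $e\in\calE$. It has the same number of ends as the Schreier graph, and this number is almost surely constant.

A group is \emph{almost algebraic} if it has finite index in the real points of a linear algebraic $\bbR$-group. A cocycle into such a group $H$ is \emph{full} if it cannot be twisted into a proper almost algebraic subgroup $H'$. Equivalently, there is no equivariant measurable map $\Omega\to H/H'$. If $\Gamma$ is ergodic on $\Omega\times H$, the cocycle is full. We use two facts from \cite[Sections 5.2 and 9.2]{Zim}.
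\begin{enumerate}
\item[(Z1)] Every cocycle into $H$ can be twisted to a full cocycle into an almost algebraic subgroup $H_1$. Its algebraic hull is the Zariski closure of $H_1$, defined up to conjugacy.
\item[(Z2)] If $\sigma$ is full in $H_1\leq H$ and $H'\leq H$ is almost algebraic, every equivariant map $\Omega\to H/H'$ is constant.
\end{enumerate}
The first follows from the descending chain condition, and the second from the fact that $H_1$-orbits in $H/H'$ are locally closed. Hence the reduction in (Z1) and the conclusion of (Z2) remain valid for the restriction of a cocycle to a set of edges generating an ergodic equivalence relation.

We will use two results on measure preserving, locally finite Borel graphs on a standard probability space. For graphs with loops and multiple edges we apply them to the underlying simple graph.

\begin{teor}[\cite{CGMT}]\label{thm:forest}
If almost every component is infinite and not two-ended, the graph has almost everywhere a Borel spanning subforest whose components are one-ended.
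\end{teor}

\begin{teor}[Tucker-Drob; see \cite{Tse}]\label{thm:TD}
If the graph is ergodic, it contains an ergodic hyperfinite Borel subgraph.
\end{teor}

\subsection{The Toledo invariant}
We normalize the minimal holomorphic sectional curvature of each irreducible factor to be $-1$. The class $\kappa^b_G$ comes from the cocycle $\beta$ on $\calX^3$ given by $1/2\pi$ times the K\"ahler area of a geodesic triangle. It satisfies $|\beta|\leq\rk(\calX)/2$. The pullback $\Hc^2_b(\sigma)(\kappa^b_G)\in\Hc^2_b(\Gamma;\bbR)$ is the class of
\[
(\gamma_0,\gamma_1,\gamma_2)\mapsto\int_\Omega\beta\big(\sigma(\gamma_0^{-1},s)^{-1}o,\sigma(\gamma_1^{-1},s)^{-1}o,\sigma(\gamma_2^{-1},s)^{-1}o\big)\,d\mu(s),
\]
where $o\in\calX$. It does not change under twisting \cite[Section 2.3]{Sav}.

Let $Y$ be a compact connected oriented surface with $\chi(Y)<0$. Bounded cohomology of a circle vanishes in positive degree. So a class $\alpha\in\Hc^2_b(\pi_1Y;\bbR)$ lifts uniquely to $\Hc_b^2(Y,\partial Y;\bbR)$ and has a value $\langle\alpha,[Y]\rangle$ on the fundamental class. For the same reason this value is preserved, and is additive over components, when $Y$ is cut along essential simple closed curves. For a representation $\rho$ set $\T(Y,\rho)=\langle\rho^*\kappa^b_G,[Y]\rangle$. Then $|\T(Y,\rho)|\leq\rk(\calX)|\chi(Y)|$ by \cite[Theorem 1]{BIW10}. For cocycles we have \cite[Section 3.1]{Sav}
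\begin{equation}\label{eq:toledo}
|\chi(\Sigma)|\,\tb(\sigma)=\langle\Hc^2_b(\sigma)(\kappa^b_G),[\Sigma]\rangle .
\end{equation}
Reversing the orientation of $\Sigma$ changes the sign of $\tb$, so it suffices to study non-negative values.

\begin{lem}\label{lem:cont}
The invariant $\tb$ is continuous under almost everywhere convergence of labels. For every $\varepsilon>0$ there is $\delta>0$ such that $|\tb(\sigma)-\tb(\sigma')|<\varepsilon$ whenever the labels of $\sigma$ and $\sigma'$ agree outside a set of measure $\delta$.
\end{lem}

\begin{proof}
The pairing with $[\Sigma]$ is the evaluation on an $\ell^1$-cycle of $\Gamma$. Indeed, take a relative fundamental cycle in the bar complex and fill each boundary term $[d]$ with the chain $\sum_{k\geq0}2^{-k-1}[d^{2^k}|d^{2^k}]$. So $\tb(\sigma)$ is an absolutely summable combination of integrals of $\beta$, each of which involves $\sigma(\gamma,\cdot)$ for at most three elements $\gamma$. Both claims follow since $\beta$ is bounded and continuous.
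\end{proof}

\subsection{Subgroups of Lie groups of Hermitian type}
From now on $H=R\ltimes U$ is an almost algebraic subgroup of $G$. The definitions of the introduction apply to it verbatim, and we write $r=r(H)$.

The classes $\kappa_i$ form a basis of $\Hc^2_{cb}(H^\circ;\bbR)$, and restriction to $H^\circ$ is injective; see \cite[Section 2]{BIW09}. The class $\sum m_i\kappa_i$ is $H$-invariant. Hence $R$ preserves the sum $\mathfrak a$ of the active ideals of its Lie algebra and acts holomorphically on $\calY_H$. We get a homomorphism $p:H\to\Aut(\calY_H)$, whose image $\overline H$ contains $\Aut(\calY_H)^\circ$. The class $\kappa^b_G|_H$ is the pullback by $p$ of the class of the $\overline H$-invariant cocycle $\overline\beta=\sum m_i\beta_i$, where $\beta_i$ is the area cocycle of $\calY_i$. We use $\overline\beta$ to define the Toledo invariant of cocycles into $\overline H$, so that $\tb(\sigma)=\tb(p\circ\sigma)$.

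\begin{lem}\label{lem:integer}
The degree of any homomorphism $\SL\to G$ is an integer of absolute value at most $\rk(\calX)$. The number $r$ is an integer and $\|\kappa^b_G|_H\|=r/2$.
\end{lem}

\begin{proof}
The bound holds because pullback does not increase norms. For integrality we may assume $G$ simple. Conjugate the homomorphism so that it respects Cartan decompositions $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and sends $\mathrm{SO}(2)$ into a fixed compact Cartan subgroup. Let $h$ be the image of the coroot of $\mathrm{SO}(2)$.

On $\mathfrak p$ the K\"ahler form is the composition of the bracket with an invariant linear form on $\mathfrak k$. So the degree is $c\,\varpi(h)$, where $\varpi$ is the fundamental weight of the non-compact simple root and $c$ depends only on $G$. The homomorphism attached to the highest root is a factor of a maximal polydisc, and it has degree $1=\varpi(h)$. Hence $c=1$. Since $h$ has integral eigenvalues in every finite-dimensional representation, $\varpi(h)\in\mathbb Z$.

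Finally, $|\overline\beta|\leq r/2$, while $j$ has degree $r$.
\end{proof}

Suppose now that $\calY_H$ is of tube type. We realize it as the tube over the positive cone of a Euclidean Jordan algebra $J$, with unit $\mathbf 1$ and rank $n$; see \cite[Chapters IV and X]{FK}. A Jordan frame gives a maximal polydisc and a homomorphism $\SL^n\to\overline H$, with image $\Pi$. We choose $j$ so that $p\circ j$ is its restriction to the diagonal. Set $S=p(j(\SL))$ and $K=\overline H\cap\Aut(J)$.

\begin{lem}\label{lem:tube}
The compact group $K$ fixes $i\mathbf 1$, commutes with $S$ and meets every component of $\overline H$. The groups $K$ and $\Pi$ generate $\overline H$. The weights of $\SL$ on $\mathfrak a$ are $0$ and $\pm2$.
\end{lem}

\begin{proof}
The group $S$ is generated by the maps $z\mapsto z+t\mathbf 1$ and $z\mapsto-z^{-1}$, which commute with $\Aut(J)$. The group $\overline H{}^\circ$ is transitive on pairs formed by a point of $\calY_H$ and a point of its Shilov boundary. The stabilizer of $(i\mathbf 1,\infty)$ in $\Aut(\calY_H)$ is $\Aut(J)$, so $\overline H=\overline H{}^\circ K$. By the spectral theorem the $K$-conjugates of $\Pi$ contain all real translations, and these generate $\overline H{}^\circ$ together with the inversion. The weights are those of the usual three-term grading by dilations.
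\end{proof}

\section{Cocycles with extremal Toledo invariant}\label{sec:extremal}

\begin{prop}\label{prop:nec}
Every cocycle $\sigma$ into $H$, over any probability $\Gamma$-space, satisfies $|\tb(\sigma)|\leq r$. Suppose that $\Omega$ is ergodic, $\sigma$ is full and $\tb(\sigma)=r$. Then:
\begin{enumerate}
\item $\calY_H$ is of tube type;
\item if $\pi:H\to\Sp(2m,\bbR)$ is a homomorphism and $\pi\circ j$ has degree $m$, then $\pi\circ\sigma$ is maximal.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality follows from Lemma \ref{lem:integer}, since the pullback and the transfer map defining $\tb$ do not increase norms \cite[Section 3.1]{Sav}.

Pull $\sigma$ back to the finite extension $\Omega\times H/H^\circ$. This does not change $\tb$. The extension is ergodic, and on it $\sigma$ can be twisted to a full cocycle into $H^\circ$; compare \cite[Proposition 9.2.6]{Zim}. Let $\sigma_i$ be its projection to $\Aut(\calY_i)^\circ$. Then $r=\sum m_i\tb(\sigma_i)$ and $|\tb(\sigma_i)|\leq\rk(\calY_i)$. So $\sigma_i$ is maximal and Zariski dense for each active factor.

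By \cite[Theorem 1]{SS}, a Zariski dense cocycle into a non-compact simple group over an ergodic space has a boundary map into the Furstenberg boundary, hence into the Shilov boundary. By \cite[Section 4.1]{Sav}, the target of a maximal Zariski dense cocycle with such a map is of tube type. This proves (1).

For (2), write the pullback by $\pi$ of the K\"ahler class as $\sum m_i'\kappa_i$ on $H^\circ$. Taking norms gives $\sum|m_i'|\rk(\calY_i)\leq m$. By hypothesis the sum of $m_i'\rk(\calY_i)$ over the active factors equals $m$. So $m_i'=0$ for the other factors, and $\tb(\pi\circ\sigma)=\sum m_i'\tb(\sigma_i)=m$.
\end{proof}

\section{Treeable actions}\label{sec:tree}

In this section $\Gamma$ is non-uniform or $\Omega$ is not two-ended.

\subsection{Free sets of edges}

\begin{lem}\label{lem:free}
There are measurable sets $E_1\subset E\subset\calE$ with the following properties.
\begin{enumerate}
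\item Each edge is measurably assigned a finite word in the edges of $E$. Every measurable labelling of $E$ extends uniquely to a cocycle, by evaluating these words.
\item The set $E_1$ generates an ergodic relation and is an increasing union of forests with finite components. It has measure at most $1$, and $E\setminus E_1$ has positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Gamma$ is free, take $E=\calE$. Otherwise Theorem \ref{thm:forest} gives a one-ended spanning subforest of the dual graph; let $E$ consist of the edges that it does not cross. Orient each tree towards its end. Each face has one outgoing dual edge and finitely many descendants. The relation of the face determines the label of the outgoing side from the labels of the other sides. Induction on the number of descendants proves (1).

In both cases $E$ has measure at least $2$ and generates the orbit relation. Theorem \ref{thm:TD} gives an ergodic hyperfinite subgraph of $E$. We take for $E_1$ a spanning forest of it, built along an exhaustion by subgraphs with finite components.
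\end{proof}

\begin{prop}\label{prop:treeint}
If $|t|<r$ or $t=0$, there is a cocycle into $H$ with invariant $t$ such that $\Gamma$ is ergodic on $\Omega\times H$.
\end{prop}

\begin{proof}
Composing $j$ with Fuchsian representations $\Gamma\to\SL$ of the two orientations gives representations $\rho_\pm$ with $\tb(\rho_\pm)=\pm r$. Let $(B_\tau)_{\tau\in[0,1]}$ increase from $\emptyset$ to $E$, with continuous measure. Let $\sigma_\tau$ have the labels of $\rho_-$ on $B_\tau$ and those of $\rho_+$ on $E\setminus B_\tau$.

Choose a forest $F\subset E_1$ with finite components, with a root in each component. Choose also a set $E_0\subset E\setminus E_1$ of positive measure and a map $h:E_0\to H$ with essential range $H$. Let $f_\tau(s)$ be the product of the labels of $\sigma_\tau$ along the path in $F$ from the root to $s$. The twist $\sigma_\tau^{f_\tau}$ is trivial on $F$. Define $\sigma'_\tau$ by the labels
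\[
1\ \text{ on }E_1,\qquad h\ \text{ on }E_0,\qquad \sigma_\tau^{f_\tau}\ \text{ on the rest of }E .
\]

An invariant function on $\Omega\times H$ for $\sigma'_\tau$ does not depend on $s$, by the ergodicity of $E_1$. It is then invariant under the essential range of $h$, hence constant. If $r=0$ we are done.

Each label of $\sigma'_\tau$ depends on $\tau$ only through the membership in $B_\tau$ of finitely many edges. So $\tb(\sigma'_\tau)$ is continuous in $\tau$, by Lemma \ref{lem:cont}. The cocycles $\sigma_\tau'$ and $\sigma_\tau^{f_\tau}$ agree on every edge whose word avoids $(E_1\setminus F)\cup E_0$. As $F$ increases to $E_1$ and $E_0$ decreases to a null set, the measure of the remaining edges tends to zero. By Lemma \ref{lem:cont} we can therefore arrange that $\tb(\sigma'_1)<t<\tb(\sigma'_0)$. The intermediate value theorem concludes.
\end{proof}

\subsection{The endpoints}
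We first show how to enlarge the hull in the direction of a normal subgroup.

\begin{lem}\label{lem:enrich}
Let $\sigma$ be a cocycle into an almost algebraic group $Q$. Let $O$ be an open neighbourhood of $1$ in a closed normal subgroup $N$. There is a measurable map $u:E\to O$ with the following property. If the cocycle $\sigma'$ with labels $\sigma(e)u(e)$ on $E$ can be twisted into an almost algebraic subgroup $Q'$, then $Q'$ contains a conjugate of $O$.
\end{lem}

\begin{proof}
By (Z1) and (Z2) there is $f$ such that every map $\Omega\to Q/Q'$ which is $\sigma^f$-equivariant along $E_1$ is constant. Let $(g_0,f_0)$ be in the essential range of $e=(x,s)\mapsto(\sigma^f(e),f(s))$ on $E\setminus E_1$. Since there are no atoms, we can choose disjoint sets $A_k\subset E\setminus E_1$ of positive measure on which this map is within $1/k$ of $(g_0,f_0)$. Let $(u_k)$ list a countable dense subset of $O$, repeating each element infinitely often. Set $u=u_k$ on $A_k$ and $u=1$ elsewhere.

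On $E$ the twist of $\sigma'$ by $f$ has labels $\sigma^f(e)f(s)^{-1}u(e)f(s)$. They agree with $\sigma^f$ on $E_1$, and their essential range contains $g_0f_0^{-1}Of_0$. An equivariant map to $Q/Q'$ for this twist is constant, so its value is fixed by $g_0f_0^{-1}Of_0$. As $1\in O$, it is fixed by $f_0^{-1}Of_0$.
\end{proof}

\begin{lem}\label{lem:thin}
Suppose that $\Sigma$ is closed, and let $K$ be a compact Lie group. There is a cocycle $c$ into $K$ which is trivial on $E_1$, on all the edges $(a_1,s)$, and on a set of edges $(b_1,s)$ of positive measure, and such that no proper closed subgroup of $K$ contains almost all its labels.
\end{lem}

\begin{proof}
Remove from the dual graph the edges crossing $E_1$ and those crossing the edges $(a_1,s)$. The remaining graph $D$ has edge measure at least $2g-2\geq2$ and vertex measure $1$.

Suppose that $D$ has cycles with positive probability, loops and double edges included. Choose a family of pairwise vertex-disjoint oriented simple cycles, of small positive measure. Assign to each cycle an element $k\in K$, by a measurable function with essential range $K$. Label each edge crossed by the cycle with $k^{\pm1}$, according to the sign of the crossing, and label all other edges with $1$. The boundary of a face reads either no non-trivial label, or $k$ and $k^{-1}$ once each. So we have a cocycle.

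Otherwise $D$ is a forest of average degree greater than $2$. Trees with at most two ends have average degree at most $2$, so the trees with more ends cover a set of positive measure. On that set choose a one-ended spanning subforest $D'$, by Theorem \ref{thm:forest}. These trees contain a positive measure of edges outside $D'$. Label the edges crossed by a small non-null set $A$ of them by a function with essential range $K$. Label with $1$ all other edges not crossed by $D'$, and solve the face relations along $D'$ as in Lemma \ref{lem:free}. As $A$ decreases to a null set, so does the set of edges whose word involves $A$.

In both cases we can make $c$ trivial outside a set of measure less than $1$. This gives the condition on $b_1$.
\end{proof}

\begin{prop}\label{prop:treeend}
If $\calY_H$ is of tube type, there is a full cocycle into $H$ with invariant $r$.
\end{prop}

\begin{proof}
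It suffices to find a full cocycle $\sigma$ into $\overline H$ with invariant $r$. Indeed, lift its labels on $E$ measurably to $H$ and apply Lemma \ref{lem:enrich} with $O=N=\ker p$. The resulting cocycle projects to $\sigma$. An almost algebraic subgroup into which it can be twisted contains $\ker p$ and surjects onto $\overline H$, so it is $H$.

We may assume $r>0$. Let $\rho_0:\Gamma\to\SL$ lift the holonomy of a hyperbolic structure on $\Sigma$ with geodesic boundary, and set $\rho=p\circ j\circ\rho_0$. We use the groups $S$, $\Pi$ and $K$ of Lemma \ref{lem:tube}.

\smallskip
\emph{The uniform case.} Let $c$ be given by Lemma \ref{lem:thin}. Since $K$ commutes with $S$ and fixes $i\mathbf 1$, the product $\rho c$ is a cocycle with invariant $r$. Let $l\in\Pi$ have as coordinates $n$ distinct translations along the axis of $\rho_0(a_1)$. Let $\sigma$ have the labels of $\rho c$, except that
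\[
\sigma(b_1,s)=\rho(b_1)c(b_1,s)\,l .
\]
We have $\sigma(a_1,s)=\rho(a_1)$, which commutes with $l$. So $l$ cancels from the word $b_1a_1^{-1}b_1^{-1}$. Hence $\sigma$ is a cocycle, and it agrees with $\rho c$ on the fundamental group $\Gamma_1$ of $\Sigma$ cut along $a_1$. By \eqref{eq:toledo} and invariance under cutting, $\tb(\sigma)=r$.

Let $\psi:\Omega\to\overline H/H'$ be equivariant, with $H'$ almost algebraic. The probability measure $\nu=\int_Kk_*\psi_*\mu\,dk$ is $\rho(\Gamma_1)$-invariant, because $K$ commutes with $S$. We claim that it is carried by $S$-fixed points; this is the usual proof of Borel density. By Chevalley's theorem $\overline H/H'$ finitely covers an orbit in a projective space. There, a recurrent point of an $\bbR$-diagonalizable element is fixed by its square. The squares of the elements of $\rho(\Gamma_1)$ generate a Zariski dense subgroup of the connected group $S$, so the claim follows from Poincar\'e recurrence. Hence $\psi(s)$ is fixed by $S$ for almost every $s$.

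When $c(b_1,s)=1$ we have $\psi(b_1s)=\rho(b_1)l\psi(s)$, so $\psi(s)$ is also fixed by $l^{-1}Sl$. The groups $S$ and $l^{-1}Sl$ generate $\Pi$, by Goursat's lemma, because the coordinates of $l$ are distinct. Thus $\psi(s)$ is fixed by $\Pi$ on a set of positive measure. The labels of $\sigma$ on $E_1$ lie in $\Pi$ and $E_1$ is ergodic, so $\psi$ is a constant fixed by $\Pi$. This constant is then fixed by the labels of $c$, hence by $K$. By Lemma \ref{lem:tube}, $H'=\overline H$.

\smallskip
\emph{The non-uniform case.} Here $E=\calE$. Let $c$ be a labelling which is trivial on $E_1$ and has essential range $K$. Apply Lemma \ref{lem:enrich} to $\rho c$, with $O$ a small neighbourhood of $1$ in $N=\overline H{}^\circ$, and call $\sigma$ the result. Its projection to $\overline H/\overline H{}^\circ$ is trivial on $E_1$ and takes every value, so it is full. Hence $\sigma$ is full. It remains to show that $\tb(\sigma)=r$ if $O$ is small enough.

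Let $\mathcal C$ be the set of boundary components of the universal cover $\widetilde\Sigma$. For $\xi\in\mathcal C$, let $d$ be the positive generator of its stabilizer. Let $\xi^+$ be the attracting fixed point of $\rho_0(d)$, viewed in the Shilov boundary of $\calY_H$ through the diagonal disc. In a chart $J$ centred at $\xi^+$, the element $\rho(d)$ is a contracting homothety and $K$ acts orthogonally. If $O$ is small, all the $\sigma(d,s)$ are uniformly close to $\rho(d)K$, so they uniformly contract a small ball around $\xi^+$ into itself. For one $\xi$ in each $\Gamma$-orbit we can therefore set
\[
\phi(\xi,s)=\lim_{k\to\infty}\sigma(d^k,d^{-k}s)\,\xi^+ ,
\]
and extend $\phi$ to a $\sigma$-equivariant map on $\mathcal C\times\Omega$. For any finite set of $\xi$, the points $\phi(\xi,s)$ are uniformly as close to $\xi^+$ as we wish, provided $O$ is small.

The cocycle $\overline\beta$ extends to a bounded alternating Borel cocycle on the Shilov boundary, which represents the same class. In tube type it is locally constant on pairwise transverse triples \cite[Section 2.4]{Sav}. Set
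\[
\alpha(\xi_0,\xi_1,\xi_2)=\int_\Omega\overline\beta\big(\phi(\xi_0,s),\phi(\xi_1,s),\phi(\xi_2,s)\big)\,d\mu(s).
\]
This invariant cocycle on $\mathcal C$ represents the pullback class of $\sigma$. To see this, twist $\sigma$ so that $\phi(\xi,\cdot)$ is constant for one $\xi$, and restrict $\alpha$ to the orbit of $\xi$.

Pull $\alpha$ back by an equivariant map $\widetilde\Sigma\to\mathcal C$ which sends the points of each boundary component to that component. The resulting singular cocycle vanishes on the boundary. So $\langle\alpha,[\Sigma]\rangle$ is the sum of the values of $\alpha$ on the $2|\chi(\Sigma)|$ triangles of an ideal triangulation. For each of these, $(\xi_0^+,\xi_1^+,\xi_2^+)$ is a positively oriented triple on the boundary of the diagonal disc, where $\overline\beta=r/2$. By local constancy $\alpha=r/2$ on each triangle when $O$ is small. Hence $\tb(\sigma)=r$.
\end{proof}

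\section{Two-ended actions}\label{sec:two}

In this section $\Sigma$ is closed and $\Omega$ is two-ended.

\subsection{Cutting the leaves}
The space $\Gamma\backslash(\mathbb H^2\times\Omega)$ is laminated by two-ended covers of $\Sigma$. Cocycles up to twisting correspond to measurable flat principal bundles over it. Measurable families of compact objects in the leaves carry the transverse measure induced by $\mu$. Since the leaves are non-compact and $\mu$ is finite, no measurable rule can select a finite non-empty set of such objects in each leaf of a non-null set. We refer to this as \emph{recurrence}.

\begin{lem}\label{lem:chain}
For each $k\geq1$ there is a measurable family of disjoint simple closed geodesics, called \emph{cuts}, which divides almost every leaf into a bi-infinite chain of compact \emph{pieces}. Each piece has two boundary components and genus at least $k$. If $\sigma$ is a cocycle into a Hermitian group and $\sigma_P$ is its holonomy on the piece $P$, then
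\begin{equation}\label{eq:sum}
|\chi(\Sigma)|\,\tb(\sigma)=\int\T(P,\sigma_P)\,dP,\qquad|\chi(\Sigma)|=\int|\chi(P)|\,dP .
\end{equation}
\end{lem}

\begin{proof}
A two-ended surface contains a simple closed curve separating its ends. In a leaf this curve is isotopic to a simple closed geodesic. As $\Gamma$ is countable, a single $\gamma\in\Gamma$ represents such a geodesic in the leaf of $s$ for a non-null set of $s$. Each of these geodesics meets boundedly many others. A Borel graph of bounded degree has a finite Borel colouring, so we can pass to a non-null subfamily of disjoint geodesics.

Almost every leaf then contains a locally finite set of cuts, linearly ordered up to reversal. By recurrence there is no extreme cut. The region between consecutive cuts is compact and has two geodesic boundary components, so it has positive genus. Passing again to a subfamily, in which any two cuts are at least $k$ steps apart, gives genus at least $k$.

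The second formula in \eqref{eq:sum} is the Gauss--Bonnet theorem. For the first, triangulate $\Sigma$ so that the geodesic of $\gamma$ lies in the $1$-skeleton. Choose measurably a point in the fibre of the flat bundle of symmetric spaces over each vertex of the lamination. Each triangle $\Delta$ then has an area $\beta(\Delta)$, and $|\chi(\Sigma)|\tb(\sigma)=\int\beta(\Delta)\,d\Delta$ by \eqref{eq:toledo} and invariance under twisting. By the definition of the relative class,
\[
\T(P,\sigma_P)=\sum_{\Delta\subset P}\beta(\Delta)-\sum_{C\subset\partial P}\eta(C),
\]
where $\eta(C)$ is the value on $C$ of a bounded primitive of $\beta|_C$. Explicitly, if $C$ has $\ell$ edges and its vertices develop to $x_0,x_1,\dots$, then
\[
\eta(C)=\lim_{N\to\infty}\frac1N\sum_{i<N\ell}\beta(x_0,x_i,x_{i+1}).
\]
So $\eta(C)$ is uniformly bounded, depends only on the oriented cut, and changes sign with the orientation. Each cut bounds two pieces with opposite orientations, so these terms cancel in the integral.
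\end{proof}

Conversely, flat bundles on the pieces, identified along the cuts, define a cocycle. There are only countably many types of pieces, as finite complexes over $\Sigma$. So choices that depend only on the type are measurable.

\begin{prop}\label{prop:twoint}
The conclusion of Proposition \ref{prop:treeint} holds also in this case.
\end{prop}

\begin{proof}
We may assume $t\geq0$. Choose $k\geq2$ so that $H$ has a dense subgroup with $k$ generators and, unless $t=0$, so that $t<r(1-1/k)$. On each piece $P$ we use a representation of the closed surface obtained by capping $P$ with two discs. We trivialize the bundle along $\partial P$ and glue by these trivializations.

There are two choices. The first is a Fuchsian representation composed with $j$, for which
\[
\T=r(|\chi(P)|-2)\geq r(1-1/k)|\chi(P)|.
\]
The second sends the generators $b_i$ to $1$ and the $a_i$ to generators of a dense subgroup. It factors through a free group, so it has $\T=0$. The space of pieces has no atoms. By \eqref{eq:sum} we obtain the value $t$ by making the first choice on a suitable set of pieces whose complement is non-null, and the second choice on the complement. Almost every leaf then has dense holonomy, which gives ergodicity on $\Omega\times H$.
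\end{proof}

\subsection{The cup product}
Let $Y$ be a compact connected oriented surface with $\chi(Y)<0$, and let $\rho:\pi_1Y\to\Sp(V)$, with $\dim V=2m$. The cup product and the symplectic form define a quadratic form $q$ on $\Hc^1(Y,\partial Y;V)$. Let $n_\pm$ be its positive and negative indices. For closed $Y$, Meyer's formula says that $n_+-n_-=2\T(Y,\rho)$, with a suitable sign convention; see \cite{Mey} and \cite[Appendix 1]{KP}.

\begin{lem}\label{lem:sign}
If $Y$ has at most two boundary components, then $n_\pm$ differs from $m|\chi(Y)|\pm\T(Y,\rho)$ by at most a constant depending only on $m$.
\end{lem}

\begin{proof}
By the Cartan decomposition, each element of $\Sp(V)$ is a product of three elements conjugate into $\SL^m$. Hence it is a product of boundedly many commutators. So $\rho$ extends to a closed surface $\widehat Y$, obtained by attaching caps of bounded positive genus. The form $q$ on $\Hc^1(\widehat Y;V)$ is non-degenerate, of dimension $2m|\chi(\widehat Y)|+O(1)$ and signature $2\T(\widehat Y,\rho)=2\T(Y,\rho)+O(1)$. Extension by zero $\Hc^1(Y,\partial Y;V)\to\Hc^1(\widehat Y;V)$ preserves $q$, and its cokernel embeds in the first cohomology of the caps. So the indices change by $O(1)$.
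\end{proof}

More generally, let $V$ be an $R$-module and $[\cdot,\cdot]:\Lambda^2V\to M$ an $R$-invariant map to a vector space. This defines a two-step nilpotent group $N=V\oplus M$ and an $M$-valued quadratic map $q$ on $\Hc^1(Y,\partial Y;V)$. Consider a flat $(R\ltimes N)$-bundle over $Y$, together with a flat section over $\partial Y$ of the associated bundle of affine spaces $V$. These data define a class $v\in\Hc^1(Y,\partial Y;V)$. They also reduce the holonomy of each boundary component $C$ to $R\times M$. If $z(C)\in M$ is its second coordinate, then, with a universal sign,
\begin{equation}\label{eq:stokes}
\sum_{C\subset\partial Y}z(C)=\pm\tfrac12\,q(v).
\end{equation}
Indeed, choose a smooth reduction to $R$ which is compatible with the flat section near $\partial Y$. The connection then has a $V$-component $\theta$, which is closed, vanishes near $\partial Y$ and represents $v$. Its $M$-component $\zeta$ satisfies $d\zeta+\frac12[\theta\wedge\theta]=0$. Stokes' theorem gives \eqref{eq:stokes}.

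\subsection{The obstruction}

\begin{prop}\label{prop:obst}
If $H$ has a definite Heisenberg quotient, no full cocycle into $H$ has invariant $r$.
\end{prop}

\begin{proof}
Suppose that $\sigma$ is such a cocycle. Replacing $\lambda$ by $-\lambda$, we may assume that $\pi_\lambda\circ j$ has degree $m$. Write $V=V_\lambda$. Since $R$ is reductive, $\fu/\fu^3$ splits as an $R$-module into $\fu/\fu^2\oplus\fu^2/\fu^3$. So $\lambda$ gives a homomorphism $H\to\Sp(V)\ltimes(V\oplus\bbR)$, through which $H$ acts transitively on the affine space $V$. We will construct an equivariant map $\Omega\to V$, contradicting fullness.

By Proposition \ref{prop:nec}, $\pi_\lambda\circ\sigma$ is maximal. Cut the leaves as in Lemma \ref{lem:chain}. By \eqref{eq:sum}, the linear holonomy of almost every piece is a maximal representation. It has no non-zero invariant vector: the transvections along such a vector would centralize the image, contradicting \cite[Theorem 5]{BIW10}.

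\emph{The form $q$ is non-negative on the compactly supported cohomology $\Hc^1_c(X;V)$ of almost every leaf $X$.} Finite unions of consecutive pieces are maximal by additivity, so their index $n_-$ is bounded by Lemma \ref{lem:sign}. Suppose that a negative class exists with positive probability. Then, for some $N$, a non-null set of cuts have a negative class supported within $N$ pieces of them. By recurrence almost every leaf has infinitely many such cuts, hence infinitely many negative classes with disjoint supports. This contradicts the bound on $n_-$.

It follows that a class in $\Hc^1_c(X;V)$ with $q=0$ lies in the radical of $q$. By Poincar\'e duality it then vanishes in $\Hc^1(X;V)$.

\emph{The linear holonomy of a cut fixes no non-zero vector.} Let $w$ be a fixed vector, viewed as a flat section on a collar of the cut. Let $\varphi$ be a function on the collar, equal to $0$ near one side and to $1$ near the other. The compactly supported closed form $d(\varphi w)$ has $q=0$, so it equals $df$ for a section $f$ on $X$. On both sides of the collar $f$ is flat, hence zero, since pieces have no invariant vectors. On the collar $f-\varphi w$ is flat. It equals $0$ on one side and $-w$ on the other, so $w=0$.

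Therefore the affine bundle has a unique flat section over each cut $C$. This defines a number $z(C)$, which changes sign with the orientation of $C$, and a class $v_P$ for each piece. Orient the cuts of a leaf coherently. By \eqref{eq:stokes}, $z$ is monotone along the chain, with increments of absolute value $q(v_P)/2$. For each $\varepsilon>0$, a leaf has only finitely many pieces with $q(v_P)>\varepsilon$ and $|z|<1/\varepsilon$ on both boundary components. By recurrence it has none. So $q(v_P)=0$ for almost every piece.

Hence $v_P$ vanishes in $\Hc^1(X;V)$, and therefore in $\Hc^1(P;V)$. This means that the affine bundle has a flat section over $P$. These sections are unique and agree on the cuts. They define the required measurable equivariant map.
\end{proof}

\subsection{The endpoints}
We now show that there is no further obstruction.

\begin{lem}\label{lem:rep}
Suppose that $\calY_H$ is of tube type and that $H$ has no definite Heisenberg quotient. There is $k$ with the following property. Let $Y$ be a compact hyperbolic surface of genus at least $k$ with one geodesic boundary component, represented by $\partial\in\Lambda=\pi_1Y$. Let $\rho_0:\Lambda\to\SL$ lift its holonomy. Then there is $\rho':\Lambda\to H$ with
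\[
\rho'(\partial)=j(\rho_0(\partial)),\qquad\T(Y,\rho')=r|\chi(Y)|,
\]
whose image lies in no proper almost algebraic subgroup.
\end{lem}

\begin{proof}
Set $\rho=j\circ\rho_0$, $V=\fu/\fu^2$ and $W=\fu^2/\fu^3$. Let $M$ be the space of $R$-coinvariants of $W$, and let $V=V_1\oplus\dots\oplus V_h$ be a decomposition into irreducible $\SL$-modules. Write $\partial=\prod[a_i,b_i]$. We reserve the first handles for Step 1. We group the others into $h+\dim M$ disjoint subsurfaces $Y_i$, each of large genus and with one geodesic boundary component. All the required sizes will depend only on $H$.

\emph{Step 1: the reductive part.} Let $Z$ be the centralizer in $R$ of the image under $j$ of the diagonal matrices. The groups $Z$ and $j(\SL)$ generate $R$. Indeed, by Lemma \ref{lem:tube} all the weights of $\SL$ on the Lie algebra of $R$ are even, so this algebra is generated as a module by its zero weight space. Moreover, each component of $R$ contains an element of $p^{-1}(K)$, and such an element centralizes $j(\SL)$.

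Let $\zeta_1,\dots,\zeta_N$, with $N\geq2$, generate a dense subgroup of $Z$. Conjugate $\zeta_i$ by an element of $j(\SL)$ to an element $z_i$ commuting with $\rho(a_i)$. Replace $\rho(b_i)$ by $\rho(b_i)z_i$ for $i\leq N$. The new representation $\rho_1$ has the same boundary value, and it has the same Toledo invariant by cutting along the $a_i$. An almost algebraic group containing its image contains $\rho(a_1)$ and $\rho(a_2)$, hence $j(\SL)$, hence the $\zeta_i$, hence $R$. On each $Y_i$ we still have $\rho_1=\rho$.

\emph{Step 2: the abelianization of $U$.} For $i\leq h$ choose $v_i\in\Hc^1(Y_i,\partial Y_i;V_i)$ with non-zero image in $\Hc^1(Y_i;V_i)$. This is possible because $\dim\Hc^1(Y_i;V_i)\geq|\chi(Y_i)|\dim V_i$ exceeds $\dim\Hc^1(\partial Y_i;V_i)$.

For $i>h$ consider the cone $A_i=q(\Hc^1(Y_i,\partial Y_i;V))\subset M$. A non-zero linear form $\lambda$ on $M$ is an $H$-invariant form on $W$, and $V_\lambda$ is a direct summand of $V$. By hypothesis and Lemma \ref{lem:integer}, the degree of $\pi_\lambda\circ j$ has absolute value at most $m-1$. By Lemma \ref{lem:sign}, $\lambda\circ q$ takes both signs once the genus of $Y_i$ is large, uniformly in $\lambda$. So $A_i$ lies in no closed half-space, and it generates $M$ as a convex cone.

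The colourful Carath\'eodory theorem \cite{Bar} says that a vector lying in the convex cones generated by each of $d$ subsets of $\bbR^d$ is a non-negative combination of $d$ vectors, one from each subset. We can therefore choose classes $v_i$ for $i>h$ so that $\sum_iq(v_i)=0$, the sum being over all $i$. Extend the classes by zero and set $v=\sum v_i\in\Hc^1(Y,\partial Y;V)$. Their supports are disjoint, so $q(v)=0$.

The class $v$ gives a lift $\rho_2:\Lambda\to R\ltimes V$ of $\rho_1$, with the same boundary value. Let $H'$ be an almost algebraic subgroup containing its image. It surjects onto $R$, so $V'=H'\cap V$ is a submodule. Then $H'/V'$ is a Levi subgroup of $R\ltimes(V/V')$, hence conjugate to $R$. So $v$ vanishes in $\Hc^1(Y;V/V')$. If $V'\neq V$, some $V_i$ embeds in $V/V'$ as a direct summand for $\SL$, and restriction to $Y_i$ contradicts the choice of $v_i$. Hence $H'=R\ltimes V$.

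\emph{Step 3: the rest of $U$.} For a finite-dimensional $\Lambda$-module $A$, the values $x(\partial)$ of the $1$-cocycles $x:\Lambda\to A$ fill the subspace $I(A)$ spanned by the vectors $\gamma a-a$. This follows from the exact sequence
\[
\Hc^1(Y;A)\to\Hc^1(\partial Y;A)\to\Hc^2(Y,\partial Y;A)=A/I(A),
\]
together with the values of the coboundaries.

Let $U^i=\exp\fu^i$. Suppose that we have a lift $\rho_i:\Lambda\to H/U^i$ of $\rho_2$, with $i\geq2$ and boundary value $\rho(\partial)$. As $\Lambda$ is free, it lifts to $H/U^{i+1}$. The boundary value of the lift is $w\rho(\partial)$, for some $w\in U^i/U^{i+1}$.

If $i=2$, take $A=W$. By \eqref{eq:stokes} the image of $w$ in $M$ is $\pm\frac12q(v)=0$. Since $\rho_1$ is Zariski dense in $R$, this means that $w\in I(A)$.

If $i\geq3$, take $A=U^{i-1}/U^{i+1}$, which is abelian and is a module over $H/U^2$. Since $\rho_2$ is Zariski dense, $I(A)$ contains the image of $[\fu,\fu^{i-1}]=\fu^i$. So again $w\in I(A)$.

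In both cases we multiply the lift by a cocycle $x:\Lambda\to A$ with $x(\partial)=-w$. This gives $\rho_{i+1}$, which still lifts $\rho_2$. After finitely many steps we obtain $\rho'$. Its Toledo invariant is that of $\rho_1$. Finally, a subgroup of $H$ that surjects onto $H/U^2$ is all of $H$, because $U$ is nilpotent.
\end{proof}

\begin{prop}\label{prop:twoend}
If $\calY_H$ is of tube type and $H$ has no definite Heisenberg quotient, there is a full cocycle into $H$ with invariant $r$.
\end{prop}

\begin{proof}
Start with the flat bundle given by a Fuchsian representation $\Gamma\to\SL$ composed with $j$. Cut the leaves into pieces of genus at least $k$, with $k$ as in Lemma \ref{lem:rep}. In each piece choose a subsurface $Y$ of genus $k$ with one geodesic boundary component, depending only on the type of the piece. Replace the bundle over $Y$ by the one given by that lemma. By additivity and \eqref{eq:sum}, the new cocycle has invariant $r$. An equivariant map to $H/H'$ gives a point fixed by the holonomy of $Y$, which forces $H'=H$.
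\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion about $r$ is Lemma \ref{lem:integer}. Let $\sigma$ have hull $H$. By (Z1) it can be twisted to a full cocycle into a finite index subgroup $H_1\leq H$. This subgroup has the same $r$, $\calY_H$, $U$ and $j$ as $H$, and a definite Heisenberg quotient of $H$ is one of $H_1$. So $|\tb(\sigma)|\leq r$ by Proposition \ref{prop:nec}. Equality is excluded by that proposition in case (a), and by Proposition \ref{prop:obst} in case (b).

Conversely, a full cocycle into $H$ has hull $H$. Propositions \ref{prop:treeint} and \ref{prop:twoint} realize $0$ and every $t$ with $|t|<r$, with an ergodic action on $\Omega\times H$. If neither (a) nor (b) holds, Proposition \ref{prop:treeend} or Proposition \ref{prop:twoend} realizes $r$. Reversing the orientation gives $-r$.
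\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
By Lemma \ref{lem:integer}, $H$ is tight if and only if $r(H)=\rk(\calX)$. By \cite[Theorem 3]{BIW09}, a tight subgroup is reductive, its identity component has compact centralizer, and its symmetric space is Hermitian. In particular (b) cannot hold.

If $H$ is tight, so is the subgroup generated by the active factors, and this subgroup has compact centralizer. So the other factors of $H$ and its centre are compact, and $\calY_H$ is the whole symmetric space of $H$. The statement now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
By Proposition \ref{prop:nec} we have $r(H)>\rk(\calX)-1$. Since $r(H)$ is an integer, $H$ is tight, and we apply \cite[Theorem 3]{BIW09} as above. By \cite[Theorem 9(2)]{BIW09}, a Hermitian group with a tight homomorphism with finite kernel into a group of tube type is itself of tube type. This gives the assertion about tube type.

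For optimality, consider the homomorphism $\SL^{\rk(\calX)}\to G$ of a maximal polydisc. Replace the last factor by its upper triangular unipotent subgroup, and let $H$ be the Zariski closure of the image in $G$. Then $r(H)=\rk(\calX)-1$ and $\calY_H$ is a polydisc. The unipotent radical is one-dimensional and central in $H$. So neither (a) nor (b) holds, and Theorem \ref{thm:main} gives a cocycle with hull $H$ and invariant $\rk(\calX)-1$. The last assertion is Theorem \ref{thm:main} for $H=G$.
\end{proof}

\end{document}
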